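\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{crl}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\LL{\mathbb L}
\newcommand\OO{\mathbb O}
\newcommand\LG{\mathbb{LG}}
\newcommand\bS{\mathbb S}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\newcommand\cT{\mathcal T}
\newcommand\cW{\mathcal W}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\bw[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
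\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Proj}{Proj}

\title{Double EPW-sextics over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be the free $\ZZ$-module with basis $e_0,\dots,e_5$, and set $\vol(e_0\wedge\dots\wedge e_5)=1$. Let $\LG$ be the Grassmannian, over $\ZZ$, of subspaces of $\bw3V$ that are Lagrangian for $(\alpha,\alpha')_V=\vol(\alpha\wedge\alpha')$. The spaces $F_v=v\wedge\bw2V$ form a Lagrangian subbundle $F$ on $\PP(V)$, and each $A\in\LG$ gives a map
\[
\lambda_A\colon F\longrightarrow A^\vee\otimes\cO_{\PP(V)}.
\]
Over $\mathbb C$ its determinant defines an EPW-sextic \cite{EPW}, which has a natural double cover $X_A$. For $A$ without decomposable vectors, O'Grady \cite{OG13} showed that $X_A$ has finitely many singular points and that its small resolutions move in smooth families. He attached to each singular point a $K3$ surface $S$ of genus $6$, and proved that $S^{[2]}$ is one of the small resolutions if $S$ contains no lines. He deduced that the smooth $X_A$ form a locally complete family of deformations of $(K3)^{[2]}$.

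We prove these results over $\ZZ$, with no prime excluded. In characteristic $2$ even the definitions must change, because $\det\lambda_A$ then has zero differential along its whole zero locus.

Put $V_0=\langle e_1,\dots,e_5\rangle$ and consider the quadratic form
\[
Q(e_0\wedge x+y)=\vol(e_0\wedge x\wedge y),\qquad x\in\bw2V_0,\quad y\in\bw3V_0 .
\]
It vanishes on decomposable vectors. Modulo $2$ it is $\SL(V)$-invariant and its polar form is $(\,,)_V$. The Lagrangians in characteristic $2$ on which $Q$ vanishes form two families. Let $\OO\subset\LG_{\mathbb F_2}$ be the one for which $\dim(A\cap F_v)$ is odd. Our parameter space is the \emph{dilatation} $\LL$ of $\LG$ along $\OO$ \cite[\S3.2]{BLR}: the open subset of the blow-up of $\OO$ on which the exceptional divisor has equation $2$. It is smooth over $\ZZ$, with geometrically irreducible fibres of dimension $55$, and $\GL(V)$ acts on it. It equals $\LG$ away from $2$, and its fibre over $2$ is a bundle of $10$-dimensional affine spaces over $\OO$.

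We denote a point of $\LL$ and its underlying Lagrangian by the same letter. On $\LL$ one can write
\[
Q|_A=2\kappa_A,\qquad \det\lambda_A=\pm2\delta_A .
\]
Let $Y_A\subset\PP(V)$ be the zero scheme of the sextic $\delta_A$. In Subsection~\ref{ss:charts} we define a subspace $K_A(v)\subset A\cap F_v$. It is all of $A\cap F_v$ in characteristic $\ne2$, and has codimension at most one in characteristic $2$. Let $Y_A[j]$, resp.\ $Y_A(j)$, be the locus where $\dim K_A(v)\ge j$, resp.\ $=j$. Set
\begin{align*}
\Sigma&=\{A\in\LL\mid \kappa_A(\alpha)=0\text{ for some decomposable }0\ne\alpha\in A\},\\
\Delta&=\{A\in\LL\setminus\Sigma\mid Y_A[3]\neq\emptyset\}.
\end{align*}
Away from $2$ the form $\kappa_A$ vanishes on all decomposable vectors, so $\Sigma$ is the usual locus.

\begin{thm}\label{thm:A}
Let $k$ be an algebraically closed field of any characteristic. Then $\LL_k\setminus\Sigma$ is open and dense in $\LL_k$, and $\Delta_k$ is a prime divisor in it. For $A\in\LL(k)\setminus\Sigma$ the sextic $Y_A$ is normal and has a normal separable double cover $f_A\colon X_A\to Y_A$, which is O'Grady's in characteristic $0$. The following hold.
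\begin{enumerate}
\item[(1)] $Y_A[3]$ is finite and equal to $Y_A(3)$. For general $A\in\Delta_k$ it is one point.
\item[(2)] Each $[v]\in Y_A(3)$ determines a smooth $K3$ surface $S_A(v)\subset\PP^6$ of genus $6$. Every smooth quadric section of a smooth three-dimensional linear section of $\Gr(3,5)$ arises in this way.
\item[(3)] $X_A$ has one singular point over each point of $Y_A(3)$, and no others. \'Etale locally each is the vertex of the cone over the flag variety of $\PP^2$. A choice $\epsilon$ of one of the two small resolutions at each of them gives a smooth proper algebraic space $X_A^\epsilon$. For each $[v]\in Y_A(3)$ some $X_A^\epsilon$ is projective and is the Mukai flop of $S_A(v)^{[2]}$ along the planes $L^{(2)}$, where $L$ runs over the lines of $S_A(v)$. In particular it is $S_A(v)^{[2]}$ if there are no lines.
\item[(4)] For every $\epsilon$, over an \'etale neighbourhood of $A$ in the $\ZZ$-scheme $\LL$, the double covers form a flat family which has a simultaneous resolution with fibre $X_A^\epsilon$.
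\end{enumerate}
\end{thm}

If $A\notin\Delta$ we put $X_A^\epsilon=X_A$. We write $H$ for the pull-back of $\cO_{\PP(V)}(1)$.

\begin{thm}\label{thm:B}
Let $k$ and $A$ be as in Theorem~\ref{thm:A}, and let $X=X_A^\epsilon$.
\begin{enumerate}
\item[(1)] $X$ is simply connected, and $H^0(\Omega^2_X)$ is spanned by a closed nowhere degenerate form. Over $k$, it is deformation equivalent to the Hilbert square of a $K3$ surface.
\item[(2)] $h^0(T_X)=h^2(T_X)=0$ and $h^1(T_X)=21$.
\item[(3)] Every infinitesimal deformation of $(X,H)$, in equal or mixed characteristic, is induced from $\LL$. The deformation space of $(X,H)$ is formally smooth of relative dimension $20$.
\item[(4)] For $B\in\LL(k)\setminus\Sigma$, one has $(X_A,H)\cong(X_B,H)$ if and only if $A$ and $B$ lie in the same $\GL(V)$-orbit.
\end{enumerate}
\end{thm}

In characteristic $0$ these statements are known, mostly from \cite{OG06,OG13}; the description by a Mukai flop when there are lines is due to Debarre and Kuznetsov \cite[Theorem~7.7]{DK24}. The same authors construct the double cover in characteristic $\ne2$ \cite{DK20}. Fu and Moonen \cite{FM} study the related Gushel--Mukai varieties for $p\geq5$, and Yang's theory of varieties of $K3^{[n]}$-type \cite{Ya} requires $p>n+1$. We know of no earlier construction of double EPW-sextics in characteristic $2$. The local model and the map from $S^{[2]}$ that we use are integral versions of O'Grady's, and his theorem is an input to Section~\ref{sec:K3}. Hodge theory is replaced by computations on $\PP(V)$ that work at every prime. We do not treat $A\in\Sigma$, and we do not determine $H^1(\Omega^2_X)$.

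The geometry in characteristic $2$ differs from the complex one. Over $\mathbb C$ the sextic is singular along a surface of degree $40$. In characteristic $2$ it is singular along $E=\{[v]\mid\dim(A\cap F_v)\ge3\}$, which depends only on the image of $A$ in $\OO$. Eisenbud, Popescu and Walter \cite{EPW} showed that the general $E$ is a non-classical Enriques surface of degree $10$. Thus their sextics and their Enriques surfaces belong to a single family over $\ZZ$.

Section~\ref{sec:cover} constructs the double covers and Section~\ref{sec:res} resolves them. Section~\ref{sec:K3} deals with $\Delta$ and completes the proof of Theorem~\ref{thm:A}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:def}, using a cohomological computation placed in the Appendix.

\medskip\noindent
{\bf Notation and conventions:} $k$ is algebraically closed of characteristic $p\ge0$. We put $\Lambda=W(k)$ if $p>0$ and $\Lambda=k$ if $p=0$. Base change is often left implicit. The quadratic forms on $M$ are the elements of $\Sym^2M^\vee$; the dual module consists of the symmetric tensors in $M\otimes M$. A quadratic form $q$ has polar form $\wt q(x,y)=q(x+y)-q(x)-q(y)$ and radical $\rad q=\{x\in\ker\wt q\mid q(x)=0\}$. In an odd number of variables $\disc q=\frac12\det\wt q$ is a polynomial with integer coefficients. The support of a tensor is the smallest subspace in which it can be written.

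\section{Quadratic forms and double covers}\label{sec:cover}

We first describe the universal double cover for ternary forms. We then show that $\delta_A$ is locally the discriminant of a ternary form, and obtain $X_A$ by pull-back.

\subsection{Ternary forms}

Let $R=\ZZ^3$, let $\bS$ be the affine space $\Sym^2R^\vee$, and let $C\subset R^\vee\otimes R^\vee$ be the cone of matrices $c=l\otimes m$ of rank at most one. It is normal and Cohen--Macaulay, and smooth over $\ZZ$ away from the vertex. Let $\iota$ be transposition, let $l\times m\in R$ be the cross product, and define
\[
\mu\colon C\to\bS,\qquad l\otimes m\mapsto lm .
\]

\begin{clm}\label{clm:ternary}
\begin{enumerate}
\item[(1)] The $\cO_\bS$-module $\cO_C$ is generated by $1$ and the entries $c_{ij}$ with $i<j$.
\item[(2)] Away from the vertex, $\coker d\mu=\Sym^2(R^\vee/\langle l,m\rangle)$. Its fibre is $\Sym^2(\rad lm)^\vee$.
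\item[(3)] The image of $\mu$ is $\{\disc=0\}$, and the differential of $\disc$ at $lm$ is $\dot\gamma\mapsto-\dot\gamma(l\times m)$. Where $l\times m\ne0$ the image is smooth and $\mu$ is an \'etale double cover of it.
\end{enumerate}
\end{clm}

\begin{proof}
Modulo the coefficients of $lm$ the matrix $c$ is alternating, and its $2\times2$ minors are then, up to sign, all the quadratic monomials in its entries. This gives (1). Item (2) follows from $d\mu=\dot l\,m+l\,\dot m$. By equivariance and density it suffices to check the formula in (3) at $lm=xy$, where $\disc(xy+tz^2)=-t$. The rest follows from (2).
\end{proof}

\subsection{Charts on $\LL$}\label{ss:charts}

Put $G=\bw2V_0$ and identify $G^\vee$ with $\bw3V_0$ through $\langle x,y\rangle=\vol(e_0\wedge x\wedge y)$. We write $(x,y)$ for $e_0\wedge x+y$. A splitting $G=G_1\oplus G_2$ into coordinate submodules gives a Lagrangian $N=G_1\oplus G_2^\vee$. We call $N$ odd or even according to the rank of $G_1$.

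The graphs of symmetric maps from $N$ to $G_1^\vee\oplus G_2$ form an open subset of $\LG$, and these subsets cover $\LG$. If $N$ is even, this subset misses $\OO$. If $N$ is odd, it meets $\OO$ in the subscheme defined by $2$ and the diagonal entries. Hence $\LL$ is covered by the affine spaces $U_N$ of \emph{quadratic} forms $\phi(x_1,y_2)$ on $N$, with $2$ inverted when $N$ is even. The Lagrangian of $\phi$ is
\[
A=\{(x,y)\mid y_1=\partial\phi/\partial x_1,\ x_2=-\partial\phi/\partial y_2\}\cong N .
\]
The relative tangent space of $\LL$ at $A$ is $\Sym^2A^\vee$. This identification does not depend on the chart, because it is the usual one over $\mathbb Q$.

For $w\in V_0$ let $P_w(x)=\frac12\vol(e_0\wedge w\wedge x\wedge x)$ be the corresponding Pl\"ucker quadric; it has integer coefficients. For $v=e_0+w$ define a quadratic form on $G\oplus G_2^\vee$ by
\begin{equation}\label{eq:q}
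q(x,y_2)=\phi(x_1,y_2)+\langle x_2,y_2\rangle-P_w(x).
\end{equation}
The projection $(x,y)\mapsto(x,y_2)$ identifies $A$ with the subbundle $\{\partial q/\partial y_2=0\}$. On it $\wt q$ is the map $(x,y)\mapsto y-w\wedge x$, which is the transpose of $\pm\lambda_A$. Therefore
\[
\ker\wt q=A\cap F_v,\qquad \coker\wt q\cong\coker\lambda_A,\qquad\det\wt q=\pm\det\lambda_A .
\]
If $N$ is odd, $q$ has an odd number of variables. If $N$ is even we arrange this by adding $t^2/2$ for a new variable $t$. In both cases $\delta_A=\pm\disc q$. The other five standard charts of $\PP(V)$ are treated in the same way, with $e_i$ in place of $e_0$.

We define $K_A(v)=\rad q$. Thus $Y_A=Y_A[1]$.

\begin{lmm}\label{lmm:K}
$K_A(v)$ is independent of the charts and is $\SL(V)$-equivariant. A decomposable $\alpha\in A\cap F_v$ lies in $K_A(v)$ if and only if $\kappa_A(\alpha)=0$.
\end{lmm}

\begin{proof}
Only $p=2$ needs an argument. Lift $A\in\LL(k)$ and $v$ to $\wh A$ and $\wh v$ over $\Lambda$. Lift $\alpha\in A\cap F_v$ to $\wh\alpha\in\wh A$ and also to $\wh\alpha'\in F_{\wh v}$. We claim that
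\[
q(\alpha)=\tfrac12(\wh\alpha',\wh\alpha)_V \bmod 2 .
\]
Since $A$ and $F_v$ are Lagrangian, the right side does not depend on the choice of $\wh\alpha$ and $\wh\alpha'$. For $\wh\alpha=(x,y)$ and $\wh\alpha'=(x,\wh w\wedge x)$ one has $(\wh\alpha',\wh\alpha)_V=\wt q(\wh\alpha,\wh\alpha)=2q(\wh\alpha)$, which proves the claim. The left side does not involve the lifts and the right side does not involve the charts, so the first assertion follows. If $\alpha$ is decomposable, choose $\wh v$ and $\wh\alpha'$ with $\wh\alpha'$ decomposable. Then $(\wh\alpha',\wh\alpha)_V\equiv Q(\wh\alpha)\bmod4$.
\end{proof}

The set $\Sigma$ is closed, and it is invariant by the lemma. For fixed $\alpha$, the conditions $\alpha\in A$ and $\kappa_A(\alpha)=0$ prescribe $\wt\phi(n,\cdot)$ and $\phi(n)$, where $n$ is the projection of $\alpha$ to $N$. They have codimension $10$. Since $\dim\Gr(3,V)=9$, we get $\Sigma_k\ne\LL_k$.

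\emph{From now on $A\notin\Sigma$, unless stated otherwise.} We record two consequences. First, $A$ contains only finitely many decomposable vectors up to scalars, because the quadric $\kappa_A=0$ meets every curve in $\PP(A)$. Second, $\dim K_A(v)\le3$, because $\Gr(2,V/v)$ has codimension $3$ in $\PP(F_v)$. Then also $\dim(A\cap F_v)\le3$, since for $p=2$ this dimension is odd and at most $4$.

\subsection{The strata of $Y_A$}

Let $U=U_N\setminus\Sigma$, and let $\cY\subset U\times\PP(V)$ be the family of sextics, with strata $\cY[j]$ and $\cY(j)$. \'Etale locally near $(A,[v])\in\cY$, the form $q$ is the orthogonal sum of a hyperbolic form and a ternary form $\gamma$. We view $\gamma$ as a map to $\bS$. At the given point $\ker\wt\gamma=A\cap F_v$, and \eqref{eq:q} gives
\begin{equation}\label{eq:dgamma}
d\gamma(\dot\phi,w)=\dot\phi-P_w\qquad\text{on }A\cap F_v .
\end{equation}
The tangent space to the $\GL_3$-orbit of $\gamma$ consists of the forms vanishing on $\ker\wt\gamma$. Since $\dot\phi$ is arbitrary, the map
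\begin{equation}\label{eq:smooth}
\GL_3\times U\times\PP(V)\to\bS
\end{equation}
given by the translates of $\gamma$ is smooth near this point.

The next lemma is a characteristic-free form of O'Grady's first order computations.

\begin{lmm}\label{lmm:pluck}
Let $K\subset F_v\cong\bw2(V/v)$ contain no non-zero decomposable vector, and let $\tau\colon V/v\to\Sym^2K^\vee$ be the restriction of Pl\"ucker quadrics. If $\dim K\le2$, then $\tau$ is surjective. If $\dim K=3$, then $\tau$ is injective and its image is the annihilator of a non-degenerate symmetric tensor $t_K\in K\otimes K$.
\end{lmm}

\begin{proof}
The transpose of $\tau$ takes values in $\bw4(V/v)$. It sends $\beta\otimes\beta$ to the divided square of $\beta$, which is non-zero for $\beta\neq0$ and has the same four-dimensional support as $\beta$. It sends $\beta\otimes\beta'+\beta'\otimes\beta$ to $\beta\wedge\beta'$.

A symmetric tensor of rank two is $\beta\otimes\beta+\beta'\otimes\beta'$ or $\beta\otimes\beta'+\beta'\otimes\beta$, with $\beta,\beta'$ independent. If it is in the kernel, then $\supp\beta=\supp\beta'$. In the second case this holds because multiplication by $\beta$ is injective on $\supp\beta$. The pencil $\langle\beta,\beta'\rangle$ then meets the quadric $\Gr(2,\supp\beta)$, a contradiction.

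So the kernel contains no tensor of rank one or two. If $\dim K=3$, the kernel is non-zero and its projectivization misses the determinant hypersurface. Hence it has dimension one.
\end{proof}

For $p=2$ let $E\subset\PP(V)$ be the degeneracy scheme of $\lambda_A$ defined locally by the three entries of the alternating matrix $\wt\gamma$. Its support is $Y_A[2]$.

\begin{crl}\label{crl:strata}
$Y_A[3]=Y_A(3)$ is finite, $\dim Y_A[2]\le2$, and $Y_A$ is a normal sextic. The map $\cY(1)\to U$ is smooth. If $p\neq2$, then $Y_A(2)$ is a smooth surface. If $p=2$, then $E$ is a local complete intersection of dimension $2$.
\end{crl}

\begin{proof}
The assertions on $Y_A(3)$ and $\cY(1)$, and on $Y_A(2)$ for $p\ne2$, follow from \eqref{eq:dgamma} and Lemma~\ref{lmm:pluck}.

Let $p=2$. If $[v]\in E$ lies outside the finitely many planes $\PP(\supp\alpha)$, with $\alpha\in A$ decomposable, then the lemma applies to $A\cap F_v$. A non-degenerate tensor of rank three is not alternating, so it does not annihilate all squares of linear forms. Thus the image of $\tau$ surjects onto quadratic forms modulo squares, that is, onto alternating forms. So $E$ is smooth of codimension $3$ at $[v]$.

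In every characteristic $Y_A$ is therefore a hypersurface which is smooth in codimension one.
\end{proof}

\subsection{The double cover}

\begin{prp}\label{prp:cover}
For a suitable sign of $\delta$ there are a finite map $f\colon\cX\to\cY$ from a normal scheme, an involution $\iota$ of $\cX$ over $\cY$, and an anti-invariant section $\xi$ of $A\otimes\cO_\cX(3)$, such that
\begin{equation}\label{eq:xi}
d\delta(\dot\phi,w)=\dot\phi(\xi)-P_w(\xi).
\end{equation}
\'Etale locally, $\cX$ is the pull-back of $\mu\colon C\to\bS$ along $\gamma$, and $\xi$ is a unit times $l\times m$. The families given by different $N$, or by translation under $\SL(V)$, are isomorphic \'etale locally on the base.
\end{prp}

\begin{proof}
Over $\cY(1)[1/2]$, the solutions $\xi$ of the equations $d\delta(\dot\phi,0)=\dot\phi(\xi)$, for all $\dot\phi$, form an \'etale double cover, by Claim~\ref{clm:ternary}(3). Let $\cX$ be the normalization of $\cY$ in this cover.

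On each standard chart of $\PP(V)$ we have, \'etale locally, $\delta=\pm u^2\disc\gamma$ with $u$ a unit. The sign depends only on $N$ and the chart. Suppose it is negative. Then $\xi=u\,(l\times m)$ solves \eqref{eq:xi} on $\gamma^*C$. This scheme is finite over $\cY$, and it is normal because \eqref{eq:smooth} is smooth. Hence it is $\cX$. If $N$ is even, the sign can be absorbed in $u$.

It remains to compare signs and charts. Let $a$ be a unit on the base, and suppose that both $\delta$ and $a\delta$ have the form $-u^2\disc\gamma$ near a point of $Y_A(1)$. The two expressions for $d\delta$ show that $a$ is a square \'etale locally on $\cY(1)$. Since $\cY(1)$ is smooth over the base, $a$ is a square on an \'etale neighbourhood of $A$.

Now $-1$ is not a square near a point of characteristic $2$ of a smooth $\ZZ$-scheme. Moreover the integral sextic $Y_A$ has smooth points lying in all six charts. So for odd $N$ the six signs agree, and we can make them all negative. The same argument, applied to the equations coming from two charts $U_N$ or to the pull-back of $\delta$ under the action of $\SL(V)$, gives the last assertion.
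\end{proof}

We let $f_A\colon X_A\to Y_A$ be the fibre over $A$. It is \'etale over $Y_A(1)$. In characteristic $0$ it is O'Grady's cover: his multiplication is given by the cofactors of a symmetric matrix, and up to constants these are the derivatives of its determinant.

\section{Small resolutions in families}\label{sec:res}

We determine the singularities of $X_A$, resolve them over the base, and exhibit a symplectic form on the resolutions.

\begin{prp}\label{prp:sing}
The map $\cX\to U$ is flat, and it is smooth away from $f^{-1}\cY[3]$. Over $[v]\in Y_A(3)$ there is one point of $X_A$, where $X_A$ is \'etale locally isomorphic to $\{c\in C\mid\tr c=0\}$ at the origin. The variety $X_A$ is normal and irreducible.
\end{prp}

\begin{proof}
Flatness holds because $\cX$ is Cohen--Macaulay, $U$ is regular and all fibres have dimension $4$. If $\dim K_A(v)\le2$, then Claim~\ref{clm:ternary}(2), \eqref{eq:dgamma} and Lemma~\ref{lmm:pluck} show that $\gamma|_{\PP(V)}$ is transverse to $\mu$. This gives smoothness.

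If $K=K_A(v)$ has dimension $3$, then $\gamma$ identifies $\PP(V)$, \'etale locally, with a hypersurface of $\bS$ whose equation has differential $t_K$ at $0$. On $C$ this equation has the form $\tr(\Gamma(c)\,c)$, where $\Gamma$ is a matrix of functions and $\Gamma(0)=t_K$ is invertible. The map $c\mapsto\Gamma(c)\,c$ is \'etale at the origin and preserves rank, so it gives the required isomorphism.

Thus $X_A$ is Cohen--Macaulay with isolated singularities, hence normal. It is connected because the geometric generic fibre is \cite{OG06}.
\end{proof}

Let $C^+,C^-\to C$ be the small resolutions that record $[l]$ and $[m]$ respectively. At a point $[l]$ of $C^+$ over the vertex, the cokernel of the differential of $C^+\to\bS$ is $\Sym^2(\ker l)^\vee$. By Lemma~\ref{lmm:pluck}, $\gamma^*C^+$ is smooth over $U$, and so is $\gamma^*C^-$. Their fibres over $A$ are the two standard resolutions of the cone in Proposition~\ref{prp:sing}; each replaces the vertex by a plane with normal bundle $\Omega_{\PP^2}$.

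Let $\cW\subset\cX$ be the pull-back of the vertex. The schemes $\gamma^*C^\pm$ are obtained from the blow-up of $\cW$ by contracting the two rulings of its exceptional divisor, which has fibres $\PP^2\times\PP^2$. So the unordered pair does not depend on $\gamma$, and its two members define an \'etale double cover of $\cW$. Since $\cW$ is finite over $U$, this cover splits over an \'etale neighbourhood of $A$, and any choice $\epsilon$ at the points over $A$ extends to a section. By \'etale descent we obtain an algebraic space $\cX^\epsilon$, smooth and proper over that neighbourhood, with fibre $X_A^\epsilon$. This proves Item~(4) of Theorem~\ref{thm:A} and the local part of Item~(3).

The formal functions theorem and the vanishing of $H^i(\PP^2,\Sym^nT_{\PP^2})$ for $i>0$ and $n\ge0$ give two facts that we use later. The higher direct images of $\cO$ under $X_A^\epsilon\to X_A$ vanish. A line bundle of degree zero on an exceptional plane descends to $X_A$ near its image.

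\begin{prp}\label{prp:sympl}
$X_A^\epsilon$ carries a closed nowhere degenerate $2$-form.
\end{prp}

\begin{proof}
The section $\xi$ takes values in $F(3)=\bw2T_{\PP(V)}$. Over $[v]\in Y_A(1)$ it is $v\wedge\beta$, where $\beta\in\bw2(V/v)$ has rank $4$. By \eqref{eq:xi} the tangent space to $Y_A$ there is $\{w\mid P_w(\beta)=0\}=\supp\beta$. So $\xi$ is a non-degenerate relative bivector on $f^{-1}\cY(1)$. The complement of this set has codimension at least $2$ in $\cX^\epsilon$, so the bivector extends and stays non-degenerate. The inverse $2$-form is closed on the generic fibre, which is smooth and projective in characteristic $0$. Hence it is closed on $\cX^\epsilon$.
\end{proof}

\section{The divisor $\Delta$ and $K3$ surfaces}\label{sec:K3}

The first subsection parametrizes $\Delta$ by $K3$ surfaces. The second compares $X_A$ with their Hilbert squares. By equivariance we may take the point of $Y_A(3)$ to be $[e_0]$.

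\subsection{The surface $S_A(v)$}

Let $\cG$ be the smooth $\ZZ$-scheme of pairs $(K,r)$, where $K\subset G$ has rank $3$ and $r$ is a quadratic form on $K^\perp\subset G^\vee$. The Lagrangian
\[
A(K,r)=\{(x,y)\mid y\in K^\perp,\ x|_{K^\perp}=\wt r(y,\cdot)\}
\]
meets $F_{e_0}$ in $K$ and satisfies $Q(x,y)=2r(y)$. Since $\cG$ is flat over $\ZZ$, we get a morphism $\cG\to\LL$, and $\kappa_A(x,y)=r(y)$. Put
\[
W_K=\Gr(3,V_0)\cap\PP(K^\perp),\qquad S=W_K\cap\{r=0\}.
\]

\begin{prp}\label{prp:Kr}
The map $(K,r)\mapsto A(K,r)$ is a bijection from $\cG(k)$ onto the set of all $A\in\LL(k)$ with $\dim K_A(e_0)=3$. One has $A(K,r)\notin\Sigma$ if and only if $W_K$ is a smooth threefold and $S$ is a smooth surface.
\end{prp}

\begin{proof}
In both sets $K=A\cap F_{e_0}$ has dimension $3$. Choose a coordinate complement $G_2$ of $K$; then $A\in U_N$ for $N=G_1\oplus G_2^\vee$. Write
\[
\phi=\phi|_{G_1}-\langle ux_1,y_2\rangle-r(y_2),\qquad u\colon G_1\to G_2 .
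\]
At $w=0$ the form \eqref{eq:q} is the orthogonal sum of $\phi|_{G_1}$ and the non-degenerate form $\langle x_2-ux_1,y_2\rangle-r(y_2)$. So $\dim K_A(e_0)=3$ exactly when $\phi|_{G_1}=0$. The linear subspace $\{\phi|_{G_1}=0\}$ of $U_N$ is the corresponding chart of $\cG$, with $K$ the graph of $u$ and $K^\perp\cong G_2^\vee$. This proves the first assertion.

The conormal space to $\Gr(3,V_0)$ at $[y]$ is $\bw2\supp y$, and all its elements are decomposable. So $W_K$ is a smooth threefold if $K$ has no decomposable vectors. Conversely, if $\beta\in K$ is decomposable, $K$ imposes at most two conditions on the plane $\{[y]\mid\supp y\supset\supp\beta\}$, and the intersection defining $W_K$ is not transverse at a solution.

The remaining decomposable vectors of $\bw3V$ are the $(x,y)$ with $y\ne0$ decomposable and $x\in\bw2\supp y$. There is one in $A$ with given $y$ and with $\kappa_A=0$ if and only if $[y]\in S$ and $dr$ vanishes on $T_{[y]}W_K$.
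\end{proof}

We set $S_A(e_0)=S$. By adjunction and the Koszul complex on $\Gr(3,V_0)$, it is a $K3$ surface of degree $10$. Changing the complement $V_0$ changes $r$ by a Pl\"ucker quadric: this identity holds over $\mathbb Q$ by the proof of \cite[Lemma~4.4]{OG13}, hence over $\ZZ$. So $S$ depends only on $A$ and $[e_0]$. This proves Item~(2) of Theorem~\ref{thm:A}.

By Bertini's theorem, $A(K,r)\notin\Sigma$ for general $(K,r)\in\cG_k$. The general $S$ contains no lines, because $\Gr(3,V_0)$ has an $8$-dimensional family of lines and each imposes $6+3$ conditions on $(K,r)$.

Over $\LL_k\setminus\Sigma$, the scheme $\cY[3]$ is smooth of dimension $54$ by \eqref{eq:smooth}, and irreducible by Proposition~\ref{prp:Kr}. Its projection to $\LL_k\setminus\Sigma$ is finite and unramified, so $\Delta_k$ is a prime divisor. By \eqref{eq:dgamma}, the branch of $\Delta_k$ given by $[v]\in Y_A(3)$ has tangent hyperplane $t_K^\perp\subset\Sym^2A^\vee$, where $K=K_A(v)$. The tensor $t_K$ determines $K$. In turn $K$ determines $[v]$, because $F_v\cap F_{v'}$ consists of decomposable vectors for $[v]\ne[v']$. So at a smooth point of $\Delta_k$ there is only one branch. This proves Item~(1).

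\subsection{The Hilbert square}

Identify $V^\vee$ with the space of quadrics cutting out $S$, by sending $e_0^\vee$ to $r$ and $\ell\in V_0^\vee$ to the Pl\"ucker quadric $\frac12\langle\ell\lrcorner y,y\rangle$. Let $\cE_n$ be the bundle on $S^{[2]}$ with fibre $H^0(\cO_z(n))$ at $z$, and put $\cL=\ker(\Sym^2\cE_1\to\cE_2)$. Restricting quadrics to the line spanned by $z$ gives a map $V^\vee\to H^0(\cL)$, and so a rational map $g\colon S^{[2]}\dashrightarrow\PP(V)$.

We use the following result from \cite[Theorem~4.15 and its proof]{OG13}.
\begin{quote}
$(*)$ In characteristic $0$, if $A\notin\Sigma$, $r$ is non-degenerate and $S$ contains no lines, then $g$ is a birational morphism $S^{[2]}\to X_A$ followed by $f_A$.
\end{quote}

\begin{thm}\label{thm:flop}
In any characteristic, the Mukai flop $M$ of $S^{[2]}$ along all the planes $L^{(2)}$ is projective. There is an isomorphism $M\cong X_A^\epsilon$, for some $\epsilon$, under which $g$ becomes the map to $Y_A$.
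\end{thm}

\begin{proof}
\emph{The flop.} The base scheme of $g$ parametrizes the $z$ whose span lies in $S$. Lines on $S$ are infinitesimally rigid, so this scheme is a finite disjoint union of reduced planes $L^{(2)}$. The normal space to $L^{(2)}$ at $z$ is $H^0(\omega_L|_z)$. So the normal bundle is $\Omega_{\PP^2}$, while $\cL|_{L^{(2)}}=\cO(-1)$.

Blow up these planes. Each exceptional divisor $D_L\subset\PP^2\times\PP^{2\vee}$ is a flag variety with normal bundle $\cO(-1,-1)$. Artin's contraction criterion \cite[\S6]{Ar} blows it down onto $\PP^{2\vee}$, giving a smooth algebraic space $M$. The bundle $\cL(-\sum D_L)$ is generated by $V^\vee$ and restricts to $\cO(0,1)$ on $D_L$. Hence $g$ is a morphism on $M$, finite on the new planes. The map sending $z$ to its span is also a morphism on $M$, and it is injective away from these planes. Together the two maps are finite, so $M$ is projective. Finally, if $a,b$ are the hyperplane classes on $D_L$, then
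\[
(g^*\cO(1))^4=\cL^4-\sum_L\int_{D_L}(b^3-ab^2+a^2b-a^3)=\cL^4 .
\]

\emph{The map to $X_A$.} Lift $(K,r)$ to a discrete valuation ring with residue field $k$, so that $(*)$ applies to the geometric generic fibre. By specialization $\cL^4=12$ and $g(M)\subset Y_A$. So $g\colon M\to Y_A$ has degree $2$.

After a finite extension of the ring, $g$ lifts to $\cX$ on the generic fibre. The relative Hilbert square is normal and $\cX\to\cY$ is finite, so the lift extends over the complement of the planes $L^{(2)}$. Restrict it to the special fibre. For the same reason it extends to a morphism $\psi\colon M\to X_A$, and $\psi$ has degree one.

\emph{The choice of $\epsilon$.} The canonical bundle of $S^{[2]}$ is trivial by specialization, hence so is that of $M$. The same holds for every $X_A^\epsilon$, by Proposition~\ref{prp:sympl}. So $M$ and $X_A^\epsilon$ are isomorphic in codimension one, and $\psi$ is small. For an ample divisor $\Theta$ on $M$ we therefore have
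\[
M=\Proj\bigoplus_{n\ge0}\cO_{X_A}(n\,\psi_*\Theta).
\]
The transform of $\Theta$ on $X_A^\epsilon$ has non-zero degree on each exceptional plane. Otherwise $\psi_*\Theta$ would be Cartier at a singular point of $X_A$, and $M$ would be singular. Passing to the other small resolution changes the sign of this degree. Choose $\epsilon$ so that all the degrees are positive. Then $X_A^\epsilon$ is the same $\Proj$.
\end{proof}

The proof of Theorem~\ref{thm:A} is complete.

\section{Deformations and differential forms}\label{sec:def}

We compute the first order deformations of the map to $\PP(V)$, then the global forms, and then prove Theorem~\ref{thm:B}. Fix $A\in\LL(k)\setminus\Sigma$ and drop it from the notation for $Y$, $f$, $\lambda$ and $\delta$. Let $X^\circ$ be the smooth locus of $X_A$.

\subsection{The direct image of the structure sheaf}

Let $Z\subset X_A$ be the zero scheme of $\xi$. Let $J^a\subset f_*\cO_{X_A}$ be the $\cO_Y$-submodule generated locally by the monomials of degree $a$ in the components of $\xi$, and put $J=J^1$ and $\zeta=\coker\lambda$.

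On $X^\circ$, one of $l,m$ is a non-vanishing section. So $Z$ is cut out there by two equations, which form a regular sequence by Corollary~\ref{crl:strata}. Locally, evaluation on $\xi$ gives
\begin{equation}\label{eq:IZ}
R^\vee/\langle l,m\rangle\cong I_Z .
\end{equation}
Thus $I_Z/I_Z^2=\cK^\vee(-3)$ on $X^\circ$, where $\cK\subset A\otimes\cO_Z$ is a subbundle of rank two with fibres $K_A(v)$. If $p\ne2$, then $Z\cap X^\circ$ is isomorphic to the smooth surface $Y(2)$.

\begin{clm}\label{clm:J}
\begin{enumerate}
\item[(1)] If $p\ne2$, then $\lambda$ is injective and $\zeta\cong J(3)$. If $p=2$, then $\ker\lambda\cong\cO(-3)$, $\zeta\cong I_E(3)$ and $J=I_E/(\delta)$.
\item[(2)] The sequence
\[
0\to J^a\to f_*I_Z^a\xrightarrow{\,1-(-1)^a\iota\,}J^{a+1}\to0
\]
is exact for $a=0$. It is exact away from $Y[3]$ for $a=1,2$.
\end{enumerate}
\end{clm}

\begin{proof}
(1) Evaluation on $\xi$ gives a surjection $\zeta\to J(3)$. If $p\ne2$, both sheaves are torsion-free of rank one on $Y$, so it is an isomorphism.

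If $p=2$, then $\wt\gamma$ is the middle differential of the Koszul complex of $E$. So $\zeta\cong I_E(n)$ and $\ker\lambda\cong\cO(n-6)$ for some $n$. The components $c_{ij}-c_{ji}$ of $l\times m$ are the entries of $\wt\gamma$, so $J=I_E\cO_Y$. Restricting the surjection to $Y\setminus E$ shows that $n=3$ and that it is the natural map up to a constant.

(2) Claim~\ref{clm:ternary}(1) gives $(1-\iota)f_*\cO_{X_A}=J$. Since $f_*I_Z^a=J^a\cdot f_*\cO_{X_A}$, the second map is surjective. The case $a=0$ follows because $Y$ is normal. For $p\neq2$ the sequence is the decomposition into eigensheaves.

For $p=2$ we need $\cO_Y\cap f_*I_Z^a=J^a$. Near a point of $Y(2)$ we may normalize $l=(1,s,t)$ on $Z$. Then $\cO_Z$ is obtained from $\cO_E$ by adjoining the two square roots $s,t$, so it is free with basis $1,s,t,st$. Hence $\cO_E\to\cO_Z$ is injective. So is the map $\cO_E^3\to\cO_Z^3/\cO_Zl$, which by \eqref{eq:IZ} is $J/J^2\to I_Z/I_Z^2$.
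\end{proof}

Recall that $F\cong\Omega^3_{\PP(V)}(3)$. The only intermediate cohomology of its twists is $H^3(F(-3))=k$, and $H^0(F(n))=0$ for $n\le0$. So Claim~\ref{clm:J} gives
\begin{equation}\label{eq:coh}
H^1(\cO_{X_A}(n))=0\ \ \text{for all }n,\qquad H^0(\cO_{X_A}(1))=V^\vee,\qquad A^\vee\hookrightarrow H^0(\cO_{X_A}(3)).
\end{equation}

Let $p=2$. The resolution of $I_E$ in Claim~\ref{clm:J}(1) shows that $H^0(\cO_E)=k$, that $H^0(\cO_E(-n))=0$ for $n>0$, and that $\omega_E\cong\cO_E$. Put $\cR=(\zeta|_E)^\vee\subset A\otimes\cO_E$; its fibres are the spaces $A\cap F_v$. Since $I_E/I_E^2=\cR^\vee(-3)$, adjunction gives
\begin{equation}\label{eq:R}
\det\cR\cong\cO_E(-3),\qquad I_E/I_E^2\cong\bw2\cR .
\end{equation}
In characteristic $2$ the discriminant of a ternary form $\gamma$ is the value of $\gamma$ on the vector of entries of $\wt\gamma$. So $\delta\in I_E^2(6)$, and its class $\bar\delta\in H^0(\Sym^2\cR^\vee)$ is locally a unit times $\gamma$.

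In every characteristic we have
\begin{equation}\label{eq:detK}
(\det\cK)^2\cong\cO_Z(-6)\qquad\text{on }X^\circ.
\end{equation}
For $p\ne2$, take determinants in $0\to\cK\to F|_Z\to A^\vee\otimes\cO_Z\to\cK^\vee\to0$. For $p=2$, use \eqref{eq:R} and note that on $Z$ the form $\bar\delta$ is a unit times $l^2$, so it trivializes the square of $\cR/\cK$.

\subsection{First order deformations}

Let $\cN$ be the cokernel of the injective map $T_{X_A^\epsilon}\to f^*T_{\PP(V)}$. It has projective dimension at most one and is locally free in codimension one, so it is torsion-free. By transversality, Claim~\ref{clm:ternary}(2) and \eqref{eq:IZ}, the differential $d\delta$ induces an isomorphism
\begin{equation}\label{eq:N}
\cN|_{X^\circ}\cong I_Z^2(6).
\end{equation}
By \eqref{eq:xi}, the first order deformation of $X_A^\epsilon\to\PP(V)$ in the direction $\dot\phi$ is the section $\pm\dot\phi(\xi)$.

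\begin{lmm}\label{lmm:noeff}
$H^0(X^\circ,I_Z^3(6))=0$ and $H^0(X^\circ,I_Z^2(3))=0$.
\end{lmm}

\begin{proof}
Let $D$ be the exceptional divisor of the blow-up of $X^\circ$ along $Z$. By \eqref{eq:N} the class $5H-2D$ is globally generated. A general hyperplane section misses $Y[3]$, so its preimage is complete and we can compute intersection numbers on it.

The surface $Z$ has degree $40$. Indeed it is flat in the family, being a relative complete intersection, and this is its degree in characteristic $0$ \cite[Theorem~B.2]{DK18}. By \eqref{eq:detK}, the first Chern class of its normal bundle is numerically $3H$. Hence
\[
H^4=12,\qquad H^3D=0,\qquad H^2D^2=-40,\qquad HD^3=-120,
\]
and
\[
(2H-D)\,H\,(5H-2D)^2=600-1120+480<0 .
\]
So $6H-3D$ is not effective, which is the first assertion. The second follows by squaring.
\end{proof}

\begin{prp}\label{prp:KS}
The map $T_A\LL_k=\Sym^2A^\vee\to H^0(\cN)$ is surjective.
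\end{prp}

\begin{proof}
A section of $\cN$ is determined by its restriction to $X^\circ$. By \eqref{eq:N}, Claim~\ref{clm:J}(2) and Lemma~\ref{lmm:noeff}, this restriction is a section of $J^2(6)$ on $Y\setminus Y[3]$. By Proposition~\ref{prp:app} of the Appendix it extends to $Y$ and equals $\dot\phi(\xi)$ for some $\dot\phi$.
\end{proof}

\subsection{Global forms}

\begin{prp}\label{prp:forms}
For $X=X_A^\epsilon$ one has $h^0(\Omega^1_X)=0$ and $h^0(\Omega^2_X)=1$.
\end{prp}

\begin{proof}
If $A\in\Delta$, Theorem~\ref{thm:flop} embeds the forms on $X$ into the invariant forms on $S\times S$. The result follows from $H^0(\Omega^1_S)=0$ \cite{RS} and Proposition~\ref{prp:sympl}.

Assume $A\notin\Delta$, so that $X=X^\circ$. We use $T_X\cong\Omega^1_X$, and the following observation: the intersection of the $F_v$, for $[v]$ in a surface, is zero or is spanned by one decomposable vector.

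\emph{Two-forms.} Global functions on $Z$ are locally constant. For $p\ne2$ this holds because $Z$ is smooth. For $p=2$, Claim~\ref{clm:J}(2) and \eqref{eq:R} give
\[
0\to\cO_E\to f_*\cO_Z\to\bw2\cR\to0 .
\]
A section of $\bw2\cR\subset\bw2A\otimes\cO_E$ is constant, hence zero by the observation. For the same reason we now get $H^0(Z,\det\cK)=0$ in every characteristic.

By \eqref{eq:N}, the image of $T_X|_Z$ in $f^*T_{\PP(V)}|_Z$ is the kernel of a surjection onto $\Sym^2\cK^\vee$. It is a subbundle of rank two, with determinant $(\det\cK)^3(6)\cong\det\cK$. Hence every bivector field on $X$, viewed as a section of $f^*\bw2T_{\PP(V)}=f^*F(3)$, vanishes on $Z$. Its image under $1+\iota$ lies in $\bw3V\otimes H^0(I_Z^2(3))=0$. By Claim~\ref{clm:J}(2) it is therefore a section of $F\otimes J(3)$. Claim~\ref{clm:J}(1) and Lemma~\ref{lmm:coh} give
\[
H^0(F\otimes J(3))\cong H^1(F\otimes F)=k .
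\]
Here for $p=2$ we also use $H^i(F(-3))=0$ for $i\le2$.

\emph{One-forms.} By Serre duality we must show that $H^4(T_X)=0$. Since $H^4(f^*T_{\PP(V)})=0$, it suffices by \eqref{eq:N} to prove $H^3(I_Z^2(6))=0$.

Let $p\ne2$. We have $H^3(\cO_X(6))=0$ by \eqref{eq:coh} and duality. So it suffices that $H^2$ vanish for $\cO_Z(6)$ and $\cK^\vee(3)$. By \eqref{eq:detK}, $\omega_Z^2\cong\cO_Z(6)$, which settles the first sheaf. For the second, let $s\in H^0(\cK\otimes\omega_Z(-3))$. Then $s\otimes s$ is a section of $\cK\otimes\cK$, hence a constant tensor on each component of $Z$. It is zero by the observation, since $K_A(v)$ has no decomposable vectors.

Let $p=2$. By Claim~\ref{clm:J}(2) it suffices that $H^3(J^a(6))=0$ for $a=2,3$. As $H^3(\cO_Y(6))=0$, it suffices that $H^2$ vanish for the graded pieces of $(\cO_Y/J^3)(6)$. These are
\[
\cO_E(6),\qquad\cR^\vee(3),\qquad\Sym^2\cR^\vee/\langle\bar\delta\rangle .
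\]
Since $\omega_E\cong\cO_E$, we must show that their duals have no sections. For the first two this follows from $H^0(\cO_E(-n))=0$. A section of the third dual is a constant tensor supported in every $F_v$, $[v]\in E$. So it is $\alpha\otimes\alpha$ with $\alpha$ decomposable or zero, and $\bar\delta(\alpha)=0$. This means $\alpha\in K_A(v)$, so $\alpha=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

The geometric generic fibre of $\cX^\epsilon$ is a deformation of $(K3)^{[2]}$ \cite[Theorem~4.25]{OG13}. In particular $\chi(\cO_X)=3$ and $\chi(T_X)=-42$.

(1) The assertion on $2$-forms is given by Propositions~\ref{prp:sympl} and~\ref{prp:forms}. If $A\notin\Delta$, then $X$ is simply connected by Grothendieck's specialization theorem. If $A\in\Delta$, that theorem applies to $S^{[2]}$, which lifts to characteristic $0$, and we conclude by purity. Finally, $\LL_k\setminus\Sigma$ is irreducible, so the families $\cX^\epsilon$ connect all the $X_A^\epsilon$ over $k$. For general $A\in\Delta_k$ one of them is a Hilbert square.

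(2) and (3). Let $\cE$ be the Atiyah algebra of $H$, so that $H^1(\cE)$ is the tangent space to the deformations of $(X,H)$. It sits in exact sequences
\[
0\to\cO_X\to\cE\to T_X\to0,\qquad 0\to\cE\to V\otimes\cO_X(1)\to\cN\to0 .
\]
Proposition~\ref{prp:forms} gives $H^0(T_X)=0$, so $H^0(\cE)=k$. The groups in \eqref{eq:coh} are the same for $X$ and $X_A$. Hence
\[
H^1(\cE)=H^0(\cN)/\mathfrak{pgl}(V).
\]
By Proposition~\ref{prp:KS}, the Kodaira--Spencer map $T_A\LL_k\to H^1(\cE)$ is surjective and $h^1(\cE)\le55-35=20$. The completion of $\LL_\Lambda$ at $A$ is formally smooth over $\Lambda$, and it maps to the deformation space with surjective differential. So the deformation space and this map are both formally smooth.

By \eqref{eq:coh} and duality, $h^1(\cO_X)=h^3(\cO_X)=0$. Thus $h^2(\cO_X)=1$ and $h^1(T_X)\le h^1(\cE)+1\le21$. On the other hand $h^i(T_X)=h^{4-i}(T_X)$, so
\[
-42=-2h^1(T_X)+h^2(T_X).
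\]
It follows that $h^1(T_X)=21$, $h^2(T_X)=0$ and $h^1(\cE)=20$.

(4) One implication follows from Proposition~\ref{prp:cover}. For the other, suppose first that $p=0$. An isomorphism $(X_A,H)\cong(X_B,H)$ induces an element of $\GL(V)$ by \eqref{eq:coh}. The bivector $\xi\in\bw3V\otimes H^0(\cO(3))$ is unique up to a scalar. By \eqref{eq:coh} its support in $\bw3V$ is $A$. So this element sends $A$ to $B$.

If $p>0$, lift $A$ to $\wh A\in\LL(\Lambda)$. By (3) and Grothendieck's existence theorem there is a lift $\wh B$ of $B$ with $(X_{\wh A},H)\cong(X_{\wh B},H)$. The induced element of $\GL(V)(\Lambda)$ sends $\wh A$ to $\wh B$ on the generic fibre. Since $\LL$ is separated, its reduction sends $A$ to $B$. \qed

\section{Appendix: The symmetric square of $\coker\lambda_A$}

We prove the statement about $J^2$ used in Proposition~\ref{prp:KS}. In characteristic $2$ the group $H^2(\bw2F)$ is a possible obstruction, and we account for it by lifting to the Witt vectors.

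\begin{lmm}\label{lmm:coh}
Over $k$ or $\Lambda$, the bundle $F$ is acyclic, and the only cohomology of $F\otimes F$ is $H^1$, which is free of rank one. Over $k$:
\begin{enumerate}
\item[(1)] if $p=0$, then $\bw2F$ is acyclic;
\item[(2)] if $p\neq2$, then $H^2(\bw2F)=0$;
\item[(3)] if $p=2$, then $H^3(\bw2F)=0$ and $h^2(\bw2F)\le1$.
\end{enumerate}
\end{lmm}

\begin{proof}
The bundles $F$, $F(-1)$ and $F(-2)$ are acyclic, and $F(-3)=\Omega^3$. The assertion on $F\otimes F$ follows by tensoring with $F$ the Koszul resolution
\[
0\to\cO(-3)\to V\otimes\cO(-2)\to\bw2V\otimes\cO(-1)\to F\to0 .
\]
Item (1) is Bott's theorem for the weight $(2,1,1,0,0\,|\,2)$. Item (2) holds because $\bw2F$ is then a summand of $F\otimes F$.

Let $p=2$, and let $F'$ be the Frobenius pull-back of $F$. Pulling back the resolution shows that the only cohomology of $F'$ is $H^3(F')=k$. The sequences
\[
0\to\bw2F\to F\otimes F\to\Sym^2F\to0,\qquad0\to F'\to\Sym^2F\to\bw2F\to0
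\]
give $h^i(\bw2F)\le h^{i+1}(\bw2F)+h^{i+1}(F')$ for $i\ge2$. Item (3) follows by descending induction.
\end{proof}

\begin{prp}\label{prp:app}
Let $A\in\LL(k)\setminus\Sigma$. Then $J^2$ has depth at least $2$ at every closed point of $Y$, and the map $\Sym^2A^\vee\to H^0(J^2(6))$ is surjective.
\end{prp}

\begin{proof}
If $p\ne2$ we work over $k$. If $p=2$ we lift $A$ to a point of $\LL(\Lambda)$ and work on $\PP(V)_\Lambda$. In both cases $\det\lambda\ne0$, and by Corollary~\ref{crl:strata} the locus where $\lambda$ has corank at least $2$ has codimension at least $3$. Consider the complex
\begin{equation}\label{eq:cx}
0\to\bw2F\to F\otimes A^\vee\to\Sym^2A^\vee\otimes\cO ,
\end{equation}
whose cokernel is $\cM=\Sym^2(\coker\lambda)$. Where the corank is at most one, it is locally homotopy equivalent to $\det\lambda\colon\cO\to\cO$. By the acyclicity lemma \cite{PS} it is therefore a resolution of $\cM$. Since $F$ is acyclic, we obtain an exact sequence
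\begin{equation}\label{eq:hyper}
H^1(\bw2F)\to\Sym^2A^\vee\to H^0(\cM)\to H^2(\bw2F)\to0
\end{equation}
and an isomorphism $H^1(\cM)\cong H^3(\bw2F)$.

Let $p\ne2$. Since $\cM$ has projective dimension at most $2$, it has no associated point in $Y[2]$. So the surjection $\cM\to J^2(6)$ is an isomorphism. Both assertions follow, the second from Lemma~\ref{lmm:coh}(2).

Let $p=2$. Then $J^2=I_E^2/(\delta)$, and $\cO/I_E^2$ is Cohen--Macaulay of dimension $2$. This gives the assertion on depth. We also have $\cM_k=\Sym^2(I_E(3))=I_E^2(6)$.

Let $\cT\subset\cM$ be the kernel of multiplication by $2$. It is the middle homology of the reduction of \eqref{eq:cx}. The cokernel of the first map of that reduction has projective dimension at most one and is locally free off $E$, so it is reflexive. Hence $\cT$ is a reflexive sheaf of rank one on $\PP(V)_k$. Its degree is $6-60+54=0$, so $\cT\cong\cO_{\PP(V)_k}$. Off $E$ we have $\cM\cong\cO/(2\delta)$ locally, so $\cT=\delta\cM$ there. In particular $\cT$ maps to zero in $J^2(6)$.

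Over $\Lambda$, Lemma~\ref{lmm:coh} shows that $H^1(\bw2F)$ is torsion, that $H^3(\bw2F)=0$, and that $H^2(\bw2F)$ is cyclic. The last group is killed by $2$, because multiplication by $2$ on $\bw2F$ factors through $F\otimes F$. So in \eqref{eq:hyper} the free module $\Sym^2A^\vee$ injects into $H^0(\cM)$, with cokernel of length at most one. It meets the torsion submodule $H^0(\cT)=k$ trivially. Therefore
\[
H^0(\cM)=\Sym^2A^\vee\oplus H^0(\cT).
\]
Moreover $H^1(\cM)=0=H^2(\cT)$, so $H^1(\cM/\cT)=0$. The sequence
\[
0\to\cM/\cT\xrightarrow{\,2\,}\cM\to\cM_k\to0
\]
then shows that $H^0(\cM)\to H^0(\cM_k)$ is surjective. So is $H^0(\cM_k)\to H^0(J^2(6))$, since the kernel of $\cM_k\to J^2(6)$ is $\cO_{\PP(V)_k}$. The composite kills $H^0(\cT)$, which proves the proposition.
\end{proof}

\end{document}
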